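# Local witness for quantum discord under a single generic Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local detection method of Gessner and Breuer witnesses quantum discord through the response of one subsystem to a local dephasing operation. Its performance has been guaranteed on average over the dynamics, for one state at a time. We prove that a single typical Hamiltonian from the Gaussian unitary ensemble works for all states at once. For a probe of fixed dimension $d_A$ and a large environment of dimension $d_B$, the time-averaged witness of every state is at least $c/d_A$ times its Haar average, after an observation time of order $d_B^2$. The factor $1/d_A$ and the time $d_B^2$ are both of optimal order. We also settle, for this ensemble, the ergodicity-like hypothesis that equates the two averages. It holds for states chosen independently of the Hamiltonian. It fails for Gibbs states, for which we derive the limiting distribution of the ratio of the averages.

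## I. Introduction

Correlations between a quantum system and an inaccessible environment can leave traces in the dynamics of the system [1]. Gessner and Breuer used this to construct a local witness for quantum discord [2,3]. One dephases the accessible subsystem in the eigenbasis of its reduced state and checks whether its later evolution has changed. The method has been realized with trapped ions and photons; see Ref. [4] for a review.

Whether the witness responds depends on the dynamics. Its average over Haar-random unitaries is proportional to a measure of discord [2]. Its variance and its average over random energy eigenvectors are also known [3,5], and related averages appear in the theory of equilibration [6,7]. Reference [3] conjectures that the time average under one generic Hamiltonian equals the Haar average. More recently, Sargolzahi showed that every correlated state is revealed by some suitably chosen unitary, and that an interacting Hamiltonian can miss correlations at all times [8].

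These results fix the state first and then choose, or average over, the dynamics. In an experiment the Hamiltonian is given, while the state is unknown and may depend on it. A guarantee for this situation is not automatic. The orbit of one observable under a fixed evolution is never tomographically complete [9]. Moreover, even a random Hamiltonian has transitions that are almost invisible to the probe.

In the present paper we show that discord cannot hide in these blind spots. Our strategy rests on an uncertainty relation: the part of a state that local dephasing removes cannot be concentrated on a sparse set of transitions. This yields a lower bound that holds for all states simultaneously. We then determine the necessary observation time and decide when the ergodicity-like hypothesis is valid.

## II. Local dephasing and the time-averaged witness

We write $a=d_A\ge2$, $b=d_B\ge 2$ and $d=ab$. The Hilbert–Schmidt norm is $\|\cdot\|$. The operator norm is $\|\cdot\|_\infty$, also for maps acting on Hilbert–Schmidt space. The constants $c,C$ are absolute, and $c_a,C_a$ depend only on $a$. Limits are taken as $b\to\infty$ at fixed $a$, and "with high probability" means with probability tending to one.

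A basis $\Pi=\{|i\rangle\}_{i=0}^{a-1}$ of $\mathcal H_A$ defines the local dephasing operation $\Phi_\Pi(Y)=\sum_i\Pi_iY\Pi_i$, where $\Pi_i=|i\rangle\langle i|\otimes\mathbb I$. This map is an orthogonal projection. If $\Pi$ is an eigenbasis of $\rho_A$, then $\Delta=\rho-\Phi_\Pi(\rho)$ lies in

$$K_\Pi=\{\Delta=\Delta^\dagger:\ \Phi_\Pi(\Delta)=0,\ \mathrm{Tr}_B\Delta=0\}.$$

Every state with nonzero discord has $\Delta\neq0$. Conversely, a small multiple of any nonzero $\Delta\in K_\Pi$ arises from a discordant state. To see this, add it to $\rho_A\otimes\mathbb I/b$, with $\rho_A$ invertible, nondegenerate and diagonal in $\Pi$.

The time average of the witness and its Haar average [2] are

$$\mathcal W_T=\frac1T\int_0^T\big\|\mathrm{Tr}_B\{e^{-iHt}\Delta e^{iHt}\}\big\|^2dt,\qquad \mu=\kappa\|\Delta\|^2,\qquad \kappa=\frac{b(a^2-1)}{d^2-1}.$$

Note that $3/(4b)\le\kappa\le1/b$.

We draw $H$ from the Gaussian unitary ensemble (GUE), with density proportional to $e^{-d\,\mathrm{Tr}H^2/2}$. Its eigenvectors $\psi_m$ are the columns of a Haar unitary $U$ that is independent of the energies $E_m$. Matrix elements $Y_{mn}=\langle\psi_m|Y|\psi_n\rangle$ refer to this basis. The witness has the following properties.

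**(i) Detection of all states.** There are constants $c>0$ and $C_a$ such that, with high probability,

$$\mathcal W_T\ge\frac{c}{a}\,\mu \tag{1}$$

holds simultaneously for all states $\rho$, all eigenbases of $\rho_A$ and all $T\ge C_ad^2$.

**(ii) Minimal observation time.** For every Hamiltonian of spectral width $\Omega>0$, there is a discordant state with $\mathcal W_T\le2b^2e^{-b^2}\mu$ for all $T\le b^2/(2e^2\Omega)$.

**(iii) Ergodicity for independent states.** For every discordant state and eigenbasis chosen independently of $H$,

$$\mathbb E\,|\mathcal W_\infty/\mu-1|\le C_a\,d^{-1/2}\log d .$$

**(iv) Failure of ergodicity for stationary states.** Let $\rho=\sum_mp_m|\psi_m\rangle\langle\psi_m|\ne\mathbb I/d$, with populations that depend only on the energies. Then, in distribution,

$$\frac{\mathcal W_\infty}{\mu}\longrightarrow\frac1a+\Big(1-\frac1a\Big)\frac{\chi^2_{a^2-1}}{a^2-1}, \tag{2}$$

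where $\chi^2_{a^2-1}$ is a chi-squared variable with $a^2-1$ degrees of freedom.

Property (iv) covers ground states and Gibbs states at any $\beta\ne0$. The limit in Eq. (2) falls below $1/a+\delta$ with positive probability for every $\delta>0$. Hence Eq. (1) cannot hold with any $c>1$. Since $\Omega\to4$ for the GUE, property (ii) shows that the time in (i) has the optimal order in $b$.

We will use two results of Meckes and Meckes [10]. Let $F$ be a real function of independent Haar unitaries of size $N$. Then

$$\mathbb P(F\ge\mathbb EF+t)\le e^{-Nt^2/12L^2},\qquad \operatorname{Var}F\le\frac6N\,\mathbb E|\nabla F|^2. \tag{3}$$

The first bound assumes that $F$ is $L$-Lipschitz in the Hilbert–Schmidt metric. The second follows from their logarithmic Sobolev inequality.

For a fixed traceless $Y$, each $Y_{mn}$ has mean zero and is $2\|Y\|_\infty$-Lipschitz in $U$. A union bound therefore gives, with high probability and in fourth mean,

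$$\max_{m,n}|Y_{mn}|\le C\lambda\|Y\|_\infty,\qquad \lambda=\sqrt{(\log d)/d}. \tag{4}$$

## III. An uncertainty relation for local dephasing

Fix a basis $\Pi$ and phases $\theta_i$, and write $\Phi=\Phi_\Pi$. With $\zeta=e^{2\pi i/a}$, define

$$|f_j\rangle=a^{-1/2}\sum_i\theta_i\zeta^{ij}|i\rangle,\qquad Q_j=|f_j\rangle\langle f_j|\otimes\mathbb I,\qquad j\in\mathbb Z_a .$$

The operator $Z=\sum_i\zeta^i\Pi_i$ shifts $f_j$ to $f_{j+1}$, and

$$\Phi(Y)=\frac1a\sum_{l=0}^{a-1}Z^lYZ^{-l}.$$

Let $\mathcal Q$ be the orthogonal projection onto the span of the $Q_j$, and let $\mathcal I$ be the one onto multiples of $\mathbb I$. Since $\Phi(Q_j)=\mathbb I/a$, we have $\Phi\mathcal Q=\mathcal Q\Phi=\mathcal I$.

We may write $U=VU'$ with $V=\sum_j|f_j\rangle\langle f_j|\otimes V_j$, where $U'$ and the $V_j$ are independent Haar unitaries. The elements $(Q_j)_{mn}$ depend only on $U'$. Thus we can select transitions according to these elements and still have the $V_j$ as independent randomness. In this section we condition on $U'$ and on the energies.

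Let $S$ be a set of pairs $(m,n)$ determined by these data, with at most $k\le d$ pairs in each column $n$. Let $\mathcal S$ be the projection that deletes all matrix elements outside $S$. We claim that

$$\mathbb P\Big(\|\mathcal S(\Phi-\bar\Phi)\mathcal S\|_\infty>Ca^4\sqrt{\tfrac{k+\log d}{d}}+t\Big)\le e^{-bt^2/192},\qquad \bar\Phi=\frac{1-\mathcal Q}{a}+\mathcal I . \tag{5}$$

We first prove a Gaussian estimate, by a moment comparison in the spirit of Bandeira and van Handel [11]. We then transfer it to unitaries by polar decomposition, following Pisier [12].

### A. Gaussian matrices

For matrices $M,N$, let $\mathcal B(M,N)$ be the map $Y\mapsto\mathcal S(M\,\mathcal S(Y)N)$. Let $g,g'$ be independent $d\times d$ matrices with independent standard complex Gaussian entries. For $\mathcal B=\mathcal B(g,g')$,

$$\mathbb E\,\mathrm{Tr}(\mathcal B\mathcal B^\dagger)^q=\sum\ \mathbb E\Big[\prod_{r=1}^q g_{m_rm_r'}\bar g_{m_{r+1}m_r'}\Big]\ \mathbb E\Big[\prod_{r=1}^q g'_{n_r'n_r}\bar g'_{n_r'n_{r+1}}\Big].$$

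Here $r$ is cyclic, and the sum runs over $(m_r,n_r),(m_r',n_r')\in S$. Both expectations are nonnegative by Wick's theorem.

Fix the $n$ indices. Each Wick pairing of the $g$ factors divides the $m$ indices into classes of equal indices. Each class can take at most $k$ values. For a $k\times k$ Gaussian matrix $\gamma$, it would take exactly $k$ values. Therefore

$$\mathbb E\,\mathrm{Tr}(\mathcal B\mathcal B^\dagger)^q\le\mathbb E\,\mathrm{Tr}(\gamma\gamma^\dagger)^q\ \mathbb E\,\mathrm{Tr}(g'g'^\dagger)^q .$$

We use the standard bound $(\mathbb E\|\gamma\|_\infty^{2q})^{1/2q}\le C(\sqrt k+\sqrt q)$ and its analogue for $g'$. Taking $q=\lceil\log d\rceil$ gives

$$\mathbb E\|\mathcal B(g,g')\|_\infty\le C\sqrt{d(k+\log d)}. \tag{6}$$

Now let $G,G'$ be independent $b\times b$ complex Gaussian matrices with entries of variance $1/b$. For isometries $A,A':\mathbb C^b\to\mathbb C^d$, we can realize $G$ as $b^{-1/2}A^\dagger gA'$. Then $AGA'^\dagger$ is the conditional expectation of $b^{-1/2}g$ given $G$. By Jensen's inequality and Eq. (6), any such embeddings of $G$ and $G'$, or of their adjoints, satisfy

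$$\mathbb E\|\mathcal B(AGA'^\dagger,A''G'A'''^\dagger)\|_\infty\le Ca\sqrt{(k+\log d)/d}. \tag{7}$$

Up to a factor two, this also bounds the centered expression in which the same $G$ appears twice. Indeed, let $\Lambda$ be real-bilinear and let $G_\pm=(G\pm G')/\sqrt2$, which are independent. Then

$$\begin{aligned}\mathbb E\|\Lambda(G,G)-\mathbb E\Lambda(G,G)\|_\infty&\le\mathbb E\|\Lambda(G,G)-\Lambda(G',G')\|_\infty\\&=\mathbb E\|\Lambda(G_+,G_-)+\Lambda(G_-,G_+)\|_\infty .\end{aligned} \tag{8}$$

### B. Unitary matrices

Define the isometries $A_j=U'^\dagger(|f_j\rangle\otimes\mathbb I)$. For $l\ne0$, the matrix of $Z^l$ in the energy basis is $\sum_jM_j$, where

$$M_j=A_{j+l}O_jA_j^\dagger,\qquad O_j=V_{j+l}^\dagger V_j .$$

Each $O_j$ is a Haar unitary. The mean of $M_jYM_{j'}^\dagger$ is $\delta_{jj'}Q_{j+l}\mathrm{Tr}(Q_jY)/b$. Summing over $j$ and $l$ gives $\mathbb E\Phi=\bar\Phi$.

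Write $G=OR$, where $O$ is Haar distributed and independent of $R=(G^\dagger G)^{1/2}$. Unitary invariance and $\mathbb ER^2=\mathbb I$ imply

$$\mathbb ER=\tau\mathbb I,\qquad \mathbb E[RYR]=\alpha Y+(1-\alpha)\frac{\mathrm{Tr}Y}{b}\mathbb I,\qquad\alpha=\frac{\mathbb E(\mathrm{Tr}R)^2-1}{b^2-1}.$$

Since $\mathbb E\,\mathrm{Tr}R^2=b$ and $\mathbb E\,\mathrm{Tr}R^4=2b$, Hölder's inequality gives $\tau^2\ge1/2$. It follows that $1/3\le\alpha\le1$.

There are three kinds of terms $M_jYM_{j'}^\dagger$.

1. If $j=j'$, we use
$$OYO^\dagger-\tfrac{\mathrm{Tr}Y}{b}\mathbb I=\alpha^{-1}\,\mathbb E\big[GYG^\dagger-\tfrac{\mathrm{Tr}Y}{b}\mathbb I\,\big|\,O\big].$$

2. If $j'=j+l$ and $j=j'+l$, then $M_{j'}^\dagger=M_j$. We use
$$OYO=\alpha^{-1}\mathbb E[GYG\,|\,O]-(\alpha^{-1}-1)\,O\,\mathrm{Tr}(OY)/b .$$

3. Otherwise $O_j$ contains a factor $V_i$ that is absent from $O_{j'}$, so the two are independent. We use
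$$OYO'^\dagger=\tau^{-2}\,\mathbb E[GYG'^\dagger\,|\,O,O'].$$

Jensen's inequality and Eqs. (7) and (8) bound each conditional expectation. The extra term in the second case is a multiple of the rank-one map $Y\mapsto M_j\mathrm{Tr}(M_jY)/b$. After compression by $\mathcal S$, this map has norm $\|\mathcal SM_j\|\,\|\mathcal SM_j^\dagger\|/b$. Every entry of $M_j$ has mean square at most $1/b$, so the mean of this norm is at most $|S|/b^2\le a^2k/d$.

Summing over $l,j,j'$ gives

$$\mathbb E\|\mathcal S(\Phi-\bar\Phi)\mathcal S\|_\infty\le Ca^4\sqrt{(k+\log d)/d}.$$

This norm is a 4-Lipschitz function of the $V_j$. Equation (3) now proves Eq. (5).

### C. Consequence for discord

Let $p=c_1a^{-10}$ with a sufficiently small absolute constant $c_1$, and suppose that $k\le pd$. For large $b$, Eq. (5) gives $\|\mathcal S(\Phi-\bar\Phi)\mathcal S\|_\infty\le1/(4a)$, except with probability $e^{-c_ab}$. The orthogonal projection

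$$\mathcal K=(1-\Phi)(1-\mathcal Q)=(1-1/a)(1-\mathcal Q)-(\Phi-\bar\Phi)$$

then satisfies $\|\mathcal S\mathcal K\|_\infty^2=\|\mathcal S\mathcal K\mathcal S\|_\infty\le1-3/(4a)$.

Let $\Pi'$ be any basis with $\|\Phi_{\Pi'}-\Phi\|_\infty\le1/(16a)$, and let $\Delta\in K_{\Pi'}$. Then $\mathcal Q\Delta=0$, so $\Delta=\mathcal K\Delta+\Phi\Delta$. Also $\|\Phi\Delta\|\le\|\Delta\|/(16a)$. Hence $\|\mathcal S\Delta\|\le(1-\frac5{16a})\|\Delta\|$, which yields

$$\sum_{(m,n)\notin S}|\Delta_{mn}|^2\ge\frac{\|\Delta\|^2}{2a}. \tag{9}$$

This uncertainty relation holds for all such $\Pi'$ and $\Delta$ simultaneously. It is similar in spirit to those used in sparse signal recovery [13,14].

## IV. Performance of the witness for arbitrary states

We keep $\Pi$ and the phases fixed, and label transitions by $x=(m,n)$. Since $\mathrm{Tr}\Delta=0$, the signal $F_j(t)=\mathrm{Tr}\{Q_je^{-iHt}\Delta e^{iHt}\}$ is the vector

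$$F(t)=\sum_x\Delta_x\,r_x\,e^{-i\omega_xt},\qquad \omega_x=E_m-E_n,\qquad r_x=\big((Q_j-\mathbb I/a)_{nm}\big)_{j\in\mathbb Z_a}.$$

We call $v_x=d\,|r_x|^2$ the visibility of the transition. The second moments of $U$ give $\mathbb Ev_x\le1$.

Put $h(u)=1/(1+u^2)$ and $h_{xy}=h(T_0(\omega_x-\omega_y))$, for a time $T_0\ge d^2$ to be chosen. Given $0<\varepsilon\le1$, let $\sqrt\eta=\varepsilon/(680a)$. We define $S$ as the set of all $x=(m,n)$ that satisfy at least one of

$$m=n,\qquad v_x<\varepsilon,\qquad\sum_{y\ne x}(1+v_y)h_{xy}>\eta. \tag{10}$$

These transitions are stationary, weak, or poorly resolved in frequency. The set depends only on $U'$ and the energies. We show that, for an absolute $\varepsilon$ and $T_0=C_ad^2$, every column of $S$ has at most $pd$ elements with high probability.

### A. Weak transitions

Fix $n$. By Eq. (3), all the numbers $\|Q_j\psi_n\|^2$ exceed $1/(2a)$, except with probability $e^{-c_ad}$. Let $P$ project onto the $(a-1)$-dimensional orthogonal complement of $\psi_n$ within the span of the $Q_j\psi_n$. The vectors $Q_j\psi_n$ are mutually orthogonal, so for $m\ne n$,

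$$v_{(m,n)}\ge\frac{d}{2a}\|P\psi_m\|^2 .$$

Given $\psi_n$, the numbers $\|P\psi_m\|^2$ are the squared row norms of a Haar isometry. We write this isometry as $g(g^\dagger g)^{-1/2}$, with $g$ a standard $(d-1)\times(a-1)$ Gaussian matrix. Except with probability $e^{-c_ad}$, we have $\|g\|_\infty^2\le2d$. Then $v_{(m,n)}\ge|g_m|^2/(4a)$, where the rows $g_m$ are independent and

$$\mathbb P(|g_m|^2<4a\varepsilon)\le\frac{(4a\varepsilon)^{a-1}}{(a-1)!}\le(8e\varepsilon)^{a-1}.$$

Choose an absolute $\varepsilon$ such that $2(8e\varepsilon)^{a-1}\le p/3$ for all $a\ge2$. The binomial tail bound and a union bound over $n$ show that, with high probability, each column contains at most $pd/3$ weak off-diagonal transitions.

### B. Unresolved transitions

We first collect facts about the spectrum. The rescaled energies $\sqrt{d/2}\,E_m$ form a determinantal process with kernel $\varphi(s)\cdot\varphi(s')$, where $\varphi$ is the vector of the first $d$ Hermite functions [15].

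A normalized function $f$ in their span satisfies $\|f'\|_2^2\le2d-1$ and $\|f''\|_2^2\le(2d+1)(2d-1)$. The inequality $|f(s)|^2\le\|f\|_2\|f'\|_2$, applied to $f$ and to $f'$, gives $|\varphi|^2\le\sqrt{2d}$ and $|\varphi'|^2\le(2d)^{3/2}$. The correlation functions $\varrho_s$ of the energies are Gram determinants, so

$$\varrho_1\le d,\qquad \varrho_s\le\prod_{i=1}^s\varrho_1(E_i),\qquad\varrho_2(E,E')\le\varrho_1(E)\,d^3(E-E')^2 .$$

By the last bound, all level spacings exceed $d^{-3/2}$, except with probability $O(d^{-1/2})$.

For a column $n$, define

$$c_y=\sum_{m\ne n,\ (m,n)\ne y}h_{(m,n),y},\qquad N_n=\sum_yc_y .$$

On the spacing event, the numbers $T_0E_m$ are separated by at least one, so $c_y\le5$. We claim that, with high probability,

$$\max_nN_n\le C(d^3/T_0+\log^3d). \tag{11}$$

Write $y=(m',n')$. The terms of $N_n$ are $h(T_0(E_m-E_n-E_{m'}+E_{n'}))$. On the spacing event, those with $m'=m$ or $m'=n'$ sum to at most

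$$2d\sum_{i\ne n}h(T_0(E_i-E_n))\le8 .$$

Let $N_n'$ be the sum of the remaining terms. In each of them, every index other than $n$ enters the argument with a nonzero integer coefficient.

Expand $\sum_n\mathbb E(N_n')^q$ and group the terms by the coincidences among their indices. Bound each $\varrho_s$ by the product of densities, and integrate the $q$ factors in reverse order. Suppose a factor contains $u$ indices that differ from $n$ and from those of all earlier factors. It has at most $Cq^{3-u}$ possible coincidence patterns. Its integral over the new energies is at most $1$ if $u=0$, and at most $\pi d^u/T_0$ if $u\ge1$. Thus, for $q\le d$,

$$\sum_n\mathbb E(N_n')^q\le d\,\big[C(q^3+d^3/T_0)\big]^q .$$

Markov's inequality with $q=\lceil2\log d\rceil$ proves Eq. (11).

Now condition on the energies. The function $(\sum_yc_yv_y)^{1/2}$ has mean at most $\sqrt{N_n}$. It is $2\sqrt{5d}$-Lipschitz in $U$, because $c_y\le5$ and

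$$\sum_j\|U^\dagger Q_jU-\tilde U^\dagger Q_j\tilde U\|^2\le4\|U-\tilde U\|^2 .$$

By Eq. (3), it is at most $\sqrt{N_n}+\log d$ for all $n$, with high probability. The number of off-diagonal transitions in column $n$ that meet the last condition in Eq. (10) is therefore at most

$$\eta^{-1}\sum_yc_y(1+v_y)\le C\eta^{-1}(d^3/T_0+\log^3d).$$

For $T_0=C_ad^2$ with $C_a$ large, this is below $pd/3$ when $b$ is large. Together with Sec. IV A, this shows that Eq. (9) applies to $S$.

### C. Lower bound for the witness

We use a window argument of Ingham type [16]. Take any time interval of length $T_0$. Let $\langle\cdot\rangle_\wedge$ denote the average with respect to the symmetric triangular probability density on this interval. This density is at most $2/T_0$. Its Fourier transform has modulus

$$\Big(\frac{\sin(T_0\omega/4)}{T_0\omega/4}\Big)^2\le17\,h(T_0\omega).$$

Split $F$ into the contributions from $S$ and from its complement, and discard the nonnegative square of the former. This gives

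$$d\,\langle|F|^2\rangle_\wedge\ge\sum_{x\notin S}v_x|\Delta_x|^2-34\sum_{x\notin S}\sum_{y\ne x}\sqrt{v_xv_y}\,|\Delta_x||\Delta_y|\,h_{xy}.$$

In the cross terms we insert

$$2\sqrt{v_xv_y}\,|\Delta_x||\Delta_y|\le\eta^{-1/2}v_xv_y|\Delta_x|^2+\eta^{1/2}|\Delta_y|^2 .$$

For $x\notin S$, Eq. (10) gives $\sum_{y\ne x}v_yh_{xy}\le\eta$. It also shows that the frequencies outside $S$ are separated by at least $1/T_0$. Hence $\sum_{x\notin S}h_{xy}\le5$ for every $y$. Using $v_x\ge\varepsilon$ and Eq. (9), we obtain

$$d\,\langle|F|^2\rangle_\wedge\ge(1-17\sqrt\eta)\sum_{x\notin S}v_x|\Delta_x|^2-85\sqrt\eta\,\|\Delta\|^2\ge\frac{\varepsilon}{4a}\|\Delta\|^2. \tag{12}$$

Next we let the phases $\theta_i$ range independently over the cube roots of unity. For any traceless operator $R$ on $\mathcal H_A$,

$$\operatorname*{avg}_\theta\sum_j|\langle f_j|R|f_j\rangle|^2=\frac1a\sum_{i\ne i'}|\langle i|R|i'\rangle|^2\le\frac{\|R\|^2}{a}. \tag{13}$$

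Choose a finite set of bases $\Pi$ such that every $\Phi_{\Pi'}$ lies within $1/(16a)$ of some $\Phi_\Pi$. The size of this set depends only on $a$. With high probability, the events used above therefore occur for all of these bases and all $3^a$ choices of phases.

Apply Eq. (13) to $R=\mathrm{Tr}_B\{e^{-iHt}\Delta e^{iHt}\}$ and combine it with Eq. (12). On every interval of length $T_0$, the mean of the witness is at least

$$\frac{\varepsilon}{8d}\|\Delta\|^2\ge\frac{\varepsilon}{8a}\,\mu .$$

For $T\ge T_0$, disjoint intervals of this length cover at least half of $[0,T]$. This proves property (i) with $c=\varepsilon/16$.

### D. Minimal observation time

Property (ii) follows from counting dimensions. The space $K_\Pi$ has real dimension $a(a-1)(b^2-1)$. Let $N=\lceil b^2/2\rceil$, and require that the first $N-1$ derivatives of $\mathrm{Tr}_B\{e^{-iHt}\Delta e^{iHt}\}$ vanish at $t=0$.

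These are $(N-1)(a^2-1)$ real linear conditions. This number is smaller than $\dim K_\Pi$, so there is a solution $\Delta\ne0$. By Sec. II, a multiple of it comes from a discordant state.

We have $\|[H,Y]\|\le\Omega\|Y\|$ and $\|\mathrm{Tr}_BY\|\le\sqrt b\,\|Y\|$. For $0\le t\le b^2/(2e^2\Omega)$, Taylor's theorem gives

$$\|\mathrm{Tr}_B\{e^{-iHt}\Delta e^{iHt}\}\|\le\sqrt b\,\frac{(\Omega t)^N}{N!}\|\Delta\|\le\sqrt b\,e^{-N}\|\Delta\| .$$

Squaring and using $\kappa\ge3/(4b)$ proves property (ii).

## V. The ergodicity-like relation

Reference [3] specifies neither an ensemble nor a limit for its hypothesis. We read it as the statement that $\mathcal W_\infty/\mu\to1$ in probability.

In this section we need only Haar eigenvectors and an independent spectrum whose gaps $E_m-E_n$, $m\ne n$, are all distinct. The GUE has this property almost surely. Let $\sigma_1,\dots,\sigma_{a^2-1}$ be an orthonormal basis of the traceless Hermitian operators on $\mathcal H_A$, and put $X^\nu=\sigma_\nu\otimes\mathbb I$. Then

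$$\mathcal W_\infty=\sum_\nu\Big(\sum_m\Delta_{mm}X^\nu_{mm}\Big)^2+\sum_{m\ne n}w_{mn}|\Delta_{mn}|^2,\qquad w_{mn}=\sum_\nu|X^\nu_{mn}|^2. \tag{14}$$

We denote by $\mathcal P$ the projection onto operators that are diagonal in the energy basis.

### A. States independent of the Hamiltonian

Ensemble means for this case follow from Ref. [5]. Property (iii) also requires control of the fluctuations between Hamiltonians. Normalize $\|\Delta\|=1$, fix $X=X^\nu$, and set

$$s=\sum_m\Delta_{mm}X_{mm},\qquad f=\sum_{m\ne n}|\Delta_{mn}|^2|X_{mn}|^2 .$$

Write $\langle Y\rangle=\langle\psi_1|Y|\psi_1\rangle$. We use

$$\mathbb E\langle Y\rangle\langle Y'\rangle=\frac{\mathrm{Tr}Y\,\mathrm{Tr}Y'+\mathrm{Tr}YY'}{d(d+1)} .$$

Since $\mathrm{Tr}\Delta=\mathrm{Tr}\Delta X=0$, this gives $\mathbb Es=0$. Averaging over $\psi_2$ with $\psi_1$ fixed gives

$$\mathbb Ef=\mathbb E\Big[(\langle\Delta^2\rangle-\langle\Delta\rangle^2)(\langle X^2\rangle-\langle X\rangle^2)+|\langle\Delta X\rangle-\langle\Delta\rangle\langle X\rangle|^2\Big]=\frac1{ad}+O(d^{-2}).$$

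The leading term is $\mathbb E\langle\Delta^2\rangle\langle X^2\rangle$. The others are $O(d^{-2})$ by the moment formula, the Cauchy–Schwarz inequality and $\mathbb E\langle X\rangle^4=O(d^{-2})$.

Let $M_X$ and $M_\Delta$ be the largest moduli of the matrix elements of $X$ and $\Delta$. A variation $U\to Ue^{i\Xi}$ changes a matrix $Y$ by $i[Y,\Xi]$ to first order. Consequently

$$|\nabla s|\le2(M_X+\|\mathcal P\Delta\|),\qquad|\nabla f|\le4(M_X^2+M_XM_\Delta).$$

We have $\mathbb E\|\mathcal P\Delta\|^2=1/(d+1)$. Equations (3) and (4) then give

$$\mathbb Es^2\le Cd^{-2}\log d,\qquad \operatorname{Var}f\le Cd^{-3}\log^2d .$$

Summing over $\nu$ and using $\kappa=\frac{a^2-1}{ad}(1+O(d^{-2}))$ proves property (iii).

### B. Gibbs states and other stationary states

Let $D=(\rho-\mathbb I/d)/\|\rho-\mathbb I/d\|$, with eigenvalues $D_s$, and put $\Psi_\Pi=\Phi_\Pi-1/a$. After a rescaling that does not affect $\mathcal W_\infty/\mu$,

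$$\Delta=(1-1/a)D-\Psi_\Pi D .$$

The basis $\Pi$ depends on $H$, so our estimates must be uniform in $\Pi$. The maps $\Psi_\Pi$ lie in a space whose dimension is bounded in terms of $a$. Each is therefore a combination of finitely many fixed ones, with coefficients bounded by $C_a$. It suffices to estimate linear and sesquilinear expressions in fixed maps $\Psi,\Psi'$ of this kind.

Apply Eq. (5) with $S$ equal to the diagonal. For traceless diagonal $Y$, we have $\mathcal IY=0$, and Eq. (4) gives $\|\mathcal QY\|\le C_a\lambda\|Y\|$. Thus, with high probability,

$$\|\mathcal P\Psi_\Pi Y\|\le C_a\lambda\|Y\|\qquad\text{for all }\Pi\text{ and all traceless diagonal }Y. \tag{15}$$

We work on this event, and on the event that Eq. (4) holds, with a constant $C_a$, for all traceless operators on subsystem $A$. It follows that

$$\|\Delta\|^2=1-1/a+o(1),\qquad\|\mathcal P\Delta\|^2=(1-1/a)^2+o(1). \tag{16}$$

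The law of $U$ is invariant under permutations of its columns. We may therefore list the $D_s$ in a uniformly random order, independent of $U$. Since $\sum_sD_s=0$ and $\sum_sD_s^2=1$, the average over this order satisfies

$$\mathbb E\Big|\sum_sD_s\xi_s\Big|^2\le\frac{\sum_s|\xi_s|^2}{d-1},\qquad\mathbb E\Big|\sum_{s,s'}D_sD_{s'}M_{ss'}\Big|^2\le C\max_{s,s'}|M_{ss'}|^2. \tag{17}$$

The first bound follows from $\mathbb ED_s^2=1/d$ and $\mathbb ED_sD_{s'}=-1/(d(d-1))$ for $s\ne s'$. For the second, group the four indices by their coincidences. Within a group, the mean of the four factors $D$ is a polynomial in the power sums $\sum_sD_s^r$, $r\le4$, divided by the number of index tuples in the group. These power sums are bounded by one.

Consider the first term of Eq. (14). We have $\mathrm{Tr}\{X^\nu\mathcal P\Psi D\}=\sum_sD_s\xi_s$, where $\xi_s$ are the diagonal entries of $\mathcal P\Psi\mathcal PX^\nu$. Equations (4) and (15) bound the norm of this operator by $C_a\lambda\sqrt{\log d}$. By Eq. (17),

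$$\sum_m\Delta_{mm}X^\nu_{mm}=(1-1/a)\,\mathrm{Tr}\{X^\nu D\}+o(d^{-1/2}) \tag{18}$$

in probability.

For the second term, we show that $w_{mn}$ may be replaced by $\kappa$. In the basis $|\psi_m\rangle\langle\psi_m|$, the map $\mathcal P\Psi_\Pi\mathcal P$ has entries $\sum_i|(\Pi_i-\mathbb I/a)_{mn}|^2$. Their average over Haar-random bases $\Pi$ is $w_{mn}/(a+1)$.

By Eq. (15), the symmetric matrix $w$ has norm at most $C_a\lambda$ on vectors whose entries sum to zero. Its row sums all equal $(a^2-1)/a=\kappa d(1-d^{-2})$. Define $\Gamma_{mn}=w_{mn}/\kappa-1$ for $m\ne n$, and $\Gamma_{mm}=0$. Using also $w_{mm}\le C_a\lambda^2$, we find

$$\|\Gamma\|_\infty\le C_ad\lambda .$$

Each $\Psi D$ is a sum of terms $YDY^\dagger/a$, where $Y=Z^l$ is a traceless local unitary. The expression $\sum_{mn}\Gamma_{mn}\overline{(\Psi D)_{mn}}(\Psi'D)_{mn}$ is thus a finite combination of sums $\sum_{s,s'}D_sD_{s'}M_{ss'}$ with

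$$M_{ss'}=\sum_{m,n}\big(\bar Y_{ms}Y'_{ms'}\big)\,\Gamma_{mn}\,\big(Y_{ns}\bar Y'_{ns'}\big).$$

The entries of $Y$ are at most $C_a\lambda$, and the columns of $Y'$ are unit vectors. Both vectors in parentheses therefore have norm at most $C_a\lambda$. Hence $|M_{ss'}|\le C_ad\lambda^3\to0$. Equations (16) and (17) now give, in probability,

$$\kappa^{-1}\sum_{m\ne n}w_{mn}|\Delta_{mn}|^2=\|\Delta\|^2-\|\mathcal P\Delta\|^2+o(1)=\frac1a\Big(1-\frac1a\Big)+o(1). \tag{19}$$

Finally, we use Theorem 2 of Ref. [17]. Let $D$ be traceless with $\|D\|=1$ and Haar eigenvectors, and let $B_\nu$ be orthonormal traceless Hermitian matrices. The theorem states that the vector $(\sqrt{d^2-1}\,\mathrm{Tr}\{DB_\nu\})_\nu$ is within $L_1$-Wasserstein distance

$$8\sqrt d\,\|D\|_\infty^2\sum_\nu\|B_\nu\|_\infty^2$$

of a standard Gaussian vector. For $B_\nu=X^\nu/\sqrt b$, this distance is at most $8\sqrt d\,a^2/b\to0$. Therefore

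$$\kappa^{-1}\sum_\nu(\mathrm{Tr}\{X^\nu D\})^2\longrightarrow\frac{\chi^2_{a^2-1}}{a^2-1}$$

in distribution. Inserting Eqs. (18) and (19) into Eq. (14) and dividing by $\mu=\kappa(1-1/a+o(1))$ proves property (iv).

For a qubit, the limiting ratio is $1/2+\chi_3^2/6$ at every finite temperature. In general it has mean one and standard deviation $(1-1/a)\sqrt{2/(a^2-1)}$. This is smaller than the relative Haar fluctuation $\sqrt{2/(a^2-1)}$ found in Ref. [3]. The failure of the hypothesis is thus compatible with the numerical agreement reported there, which was judged within one standard deviation.

## VI. Conclusion

One typical GUE Hamiltonian detects the discord of every bipartite state through the local dynamics, including states that depend on the Hamiltonian. The time-averaged signal is at least $c/d_A$ times the Haar average. An observation time of order $d_B^2$ suffices, and no Hamiltonian of bounded spectral width achieves such a guarantee in a time of smaller order.

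The ergodicity-like hypothesis is valid for states independent of the Hamiltonian. For Gibbs states it fails, because the stationary part of the signal retains the random local polarization of the initial state.

The guaranteed signal, like the Haar average itself, is of order $\|\Delta\|^2/d_B$, and our constant $c$ is far from optimized. Its best value, and the corresponding statements for Hamiltonians with short-range interactions, remain open.
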